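\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A product formula for non-Borda elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maskin \cite{maskin} proposed a way around Arrow's Impossibility Theorem \cite{arrow}: allow the result between two candidates to depend on how far apart each voter ranks them, as well as on their order. The Borda rule satisfies this modified independence condition (MIIA). Gendler \cite{gendler} proved that with three candidates it is not alone. Some Social Welfare Function (SWF) satisfies MIIA and the usual symmetry and monotonicity conditions, yet cannot be obtained from any weighted Borda rule, even by breaking ties.

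We give a short proof of Gendler's theorem, scoring each candidate by a difference of two products. MIIA comes from taking out a common factor, positive responsiveness from one identity, and all weighted Borda rules are excluded by adding up the cyclic shifts of one election. The same rule works for an atomless electorate and for every finite electorate of at least $14$ voters.
\end{abstract}

\section{Introduction}

Throughout, $C$ is a set of three candidates, and $x,y,z$ stand for its members in an arbitrary order. The voters form a probability space $(V,\Sigma,\nu)$. In the \emph{finite case}, $|V|=n$ and each voter has measure $1/n$. In the \emph{infinite case}, $\nu$ is atomless. There we use Sierpi\'nski's theorem \cite{sierpinski}: for $X\in\Sigma$ and $0\le\lambda\le1$, some measurable subset of $X$ has measure $\lambda\nu(X)$.

A vote is a bijection $r:C\to\{0,1,2\}$, larger values being better. The vote with $x$ first, $y$ second and $z$ last is written $xyz$. An election $e$ assigns a vote to each voter measurably, and $\varepsilon_r=\nu(e^{-1}(r))$ is the share of voters casting $r$. An SWF assigns to each election in its domain a weak ordering of $C$, in which $x$ loses to, ties with, or beats $y$.

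\subsection{Some definitions}

Our definitions are those of \cite{gendler}, specialised to three candidates.

\begin{defn}[Relative election]
Given $e$, the relative election of $x$ against $y$ is the function $a(v)=e(v)(x)-e(v)(y)$. We put $\alpha_m=\nu(a^{-1}(m))$, so that
\begin{equation}\label{eq:alpha}
\alpha_2=\varepsilon_{xzy},\qquad
\alpha_1=\varepsilon_{xyz}+\varepsilon_{zxy},\qquad
\alpha_{-1}=\varepsilon_{yxz}+\varepsilon_{zyx},\qquad
\alpha_{-2}=\varepsilon_{yzx}.
\end{equation}
\end{defn}

Every measurable $a:V\to\{\pm1,\pm2\}$ arises from some election, as we see by choosing one vote for each of the four values.

\begin{defn}[Promoting]
The change from an election $e$ to an election $e'$ promotes $x$ over $y$ if, in each voter's ranking, every candidate below $x$ stays below $x$ and every candidate above $y$ stays above $y$.
\end{defn}

\subsection{Summary of results}

Maskin \cite{maskin} characterises the Borda rule by MIIA together with other axioms, among them a consistency condition which is not imposed here. The main theorem of Gendler \cite[Section 3]{gendler} is that, for three candidates, the conditions listed in section \ref{section:conditions} admit a strongly non-Borda SWF. Gendler later showed that this cannot happen with more candidates \cite{gendler4}. The separate results of \cite{gendler} on the Condorcet cycle domain are not our subject.

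In section \ref{UA} we prove the main theorem in the infinite case (Theorem \ref{infinite}) and in the finite case (Theorem \ref{finite}). The latter is proved in \cite{gendler} for sufficiently large $n$, with an explicit example at $n=31$. We obtain it for all $n\ge14$. No result of \cite{gendler} is assumed.

The only earlier proof known to us is Gendler's. It splits the votes into two Condorcet cycles and reweights the Borda score of each cycle by its size. We keep the underlying idea, which is to add a quadratic term to the Borda score, and Remark \ref{comparison} gives the exact relation between the two rules. The simplifications are as follows.

First, our score is a difference of two products, and so is the margin between two candidates. This replaces the double sums over Condorcet cycles in the proof of MIIA. It also replaces, in the proof of positive responsiveness, the decomposition into three kinds of small shift and the estimate for each.

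Second, we exclude all Borda rules at once. The proof in \cite{gendler} excludes the unweighted rules by a polynomial divisibility and perturbation argument. It reduces weighted rules to unweighted ones by a lemma on the level sets of the weight, and it reaches finite electorates by lattice approximation. Summing cyclic shifts takes the place of all three steps. Averaging over a group is a standard device; compare the anonymised Borda rule of \cite{gendlerblocs}.

Finally, we check the intermediate value condition on elections themselves, so no theory of increasing or intermediate ballots is needed. The continuity argument is essentially the one applied to Borda rules in \cite{gendler}.

\section{Conditions on SWFs}\label{section:conditions}

\begin{defn}[Conditions]
An SWF may have the following properties, each required for all choices of $x$ and $y$.
\begin{description}
\item[Unrestricted Domain (U).] It is defined on all elections.
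\item[Modified IIA (MIIA).] The relative election of $x$ against $y$ determines the result between them.
\item[Anonymity (A).] The shares $\varepsilon_r$ determine the result.
\item[Neutrality (N).] Relabelling the candidates in all votes relabels the result in the same way.
\item[Pareto (P).] If every voter ranks $x$ above $y$, then $x$ beats $y$.
\item[Positive Responsiveness (PR).] Promoting $x$ over $y$ never worsens the result of $x$ against $y$, where a loss is worse than a tie and a tie is worse than a win.
\item[Intermediate Value (IV).] Suppose that the change from $e$ to $e'$ promotes $x$ over $y$, and that $x$ loses to $y$ in $e$ and beats $y$ in $e'$. Then they tie in some election $e''$ such that the changes from $e$ to $e''$ and from $e''$ to $e'$ both promote $x$ over $y$.
\end{description}
\end{defn}

As in \cite{gendler}, IV is asked for only in the infinite case.

\subsection{Borda Rules}

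\begin{defn}[Weighted Borda rule]
Let $w:V\to\mathbb{R}$ be integrable, with no restriction on its sign. The Borda rule $B_w$ orders the candidates $x$ by the scores $\int_V e(v)(x)\,w(v)\,d\nu(v)$.
\end{defn}

Integrability is exactly what makes these scores real numbers. Under $B_w$, candidate $x$ loses to $y$ if and only if $\int_V aw\,d\nu<0$. If $w=0$ almost everywhere, then $B_w$ is the \emph{tie rule}, under which all candidates always tie.

\begin{defn}[Weakly Borda, strongly non-Borda]
An SWF $F$ is weakly Borda if there is a rule $B_w$, other than the tie rule, such that whenever one candidate beats another under $B_w$, the same happens under $F$. It is strongly non-Borda if it is neither weakly Borda nor the tie rule.
\end{defn}

\section{Unrestricted domain and anonymity}\label{UA}

\begin{thm}[Gendler]\label{infinite}
For three candidates and any atomless probability space of voters, some strongly non-Borda SWF satisfies U, MIIA, A, N, P, PR and IV.
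\end{thm}

To motivate the construction, attach the number $1+\varepsilon_r$ to each vote $r$. The ordinary Borda rule amounts to scoring $x$ by the sum of these numbers over the two votes with $x$ first, minus their sum over the two votes with $x$ last. We use products in place of sums.

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $F$ order the candidates by the score
\begin{equation}\label{eq:score}
G(x)=(1+\varepsilon_{xyz})(1+\varepsilon_{xzy})-(1+\varepsilon_{yzx})(1+\varepsilon_{zyx}).
\end{equation}

\begin{lem}\label{basic}
$F$ satisfies U, A, N, MIIA and P.
\end{lem}

\begin{proof}
The scores are real numbers, defined for every election from the shares alone and in the same way for each candidate. This gives U, A and N. Exchanging $x$ and $y$ in \eqref{eq:score} gives
\[
G(y)=(1+\varepsilon_{yxz})(1+\varepsilon_{yzx})-(1+\varepsilon_{xzy})(1+\varepsilon_{zxy}).
\]
Subtract, and take out the common factors $1+\varepsilon_{xzy}$ and $1+\varepsilon_{yzx}$. By \eqref{eq:alpha},
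\begin{equation}\label{eq:margin}
G(x)-G(y)=(1+\alpha_2)(2+\alpha_1)-(1+\alpha_{-2})(2+\alpha_{-1}).
\end{equation}
This depends only on $a$, which is MIIA. If $a>0$ everywhere, then the first product exceeds $2$ and the second equals $2$, which is P.
\end{proof}

Write $g(a)$ for the margin \eqref{eq:margin}. Thus $g(a)=S(a)-S(-a)$, where $S(a)=(1+\alpha_2)(2+\alpha_1)$.

\begin{lem}\label{pr}
$F$ satisfies PR.
\end{lem}

\begin{proof}
Promoting $x$ over $y$ neither lowers $x$ nor raises $y$ in any vote, so it replaces $a$ by some $a'\ge a$. Let $s=\nu\{a\ge1\}$ and $t=\nu\{a\ge2\}$, and define $s'\ge s$ and $t'\ge t$ likewise from $a'$. Then $S(a)=(1+t)(2+s-t)$, so
\[
S(a')-S(a)=(s'-s)(1+t)+(t'-t)\bigl[(1-t)+(s'-t')\bigr]\ge0,
\]
since $t\le1$ and $t'\le s'$. The same inequality applied to $-a\ge-a'$ gives $S(-a)\ge S(-a')$. Hence $g(a')\ge g(a)$.
\end{proof}

\begin{lem}\label{iv}
$F$ satisfies IV.
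\end{lem}

\begin{proof}
Take $e$ and $e'$ as in the condition, with shares $\varepsilon_r$ and $\varepsilon'_r$. Partition $V$ into finitely many cells according to the pair $(e(v),e'(v))$. For $\lambda\in[0,1]$, use Sierpi\'nski's theorem to let a fraction $\lambda$ of each cell vote as in $e'$ and the rest as in $e$. Call this election $e_\lambda$. The changes from $e$ to $e_\lambda$ and from $e_\lambda$ to $e'$ both promote $x$ over $y$, because in each of them a voter either stays put or moves from $e(v)$ to $e'(v)$.

The shares in $e_\lambda$ are $(1-\lambda)\varepsilon_r+\lambda\varepsilon'_r$, so $G(x)-G(y)$ is continuous in $\lambda$. It is negative at $0$ and positive at $1$, so it vanishes in between.
\end{proof}

\begin{lem}\label{nonborda}
$F$ is strongly non-Borda.
\end{lem}

\begin{proof}
By P, $F$ is not the tie rule. Suppose that $F$ is weakly Borda, with weight $w$. A loss under $B_w$ is then a loss under $F$, so
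\begin{equation}\label{eq:weak}
g(a)\ge0\quad\Longrightarrow\quad\int_V aw\,d\nu\ge0.
\end{equation}

Let $n=14$ and split $V$ into blocks $V_1,\dots,V_n$ of equal measure. Let $d_1,\dots,d_n$ be a list of three $2$s, five $1$s and six $-2$s, so that its sum is $-1$. For $1\le j\le n$, let $a_j$ take the value $d_{j+k}$ on $V_k$, with indices modulo $n$. By \eqref{eq:margin},
\[
g(a_j)=\frac{17\cdot33-20\cdot28}{14^2}=\frac1{196}>0.
\]
Also let $X=\{w<0\}$ and $a_0=1+\mathbf{1}_X$, so that $g(a_0)>0$ by P. Thus \eqref{eq:weak} applies to each of $a_0,\dots,a_n$. But
\[
a_1+\dots+a_n=-1\qquad\text{and}\qquad a_0+a_1+\dots+a_n=\mathbf{1}_X,
\]
so summing gives $\int_V w\,d\nu\le0$ and $\int_X w\,d\nu\ge0$. The second inequality forces $\nu(X)=0$, and the first then forces $w=0$ almost everywhere. So $B_w$ is the tie rule, a contradiction.
\end{proof}

The four lemmas together prove the theorem.
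\end{proof}

For a finite electorate, only the list $d_1,\dots,d_n$ has to change.

\begin{thm}\label{finite}
For three candidates and any number $n\ge14$ of voters, some strongly non-Borda SWF satisfies U, MIIA, A, N, P and PR.
\end{thm}

\begin{proof}
Use the score \eqref{eq:score} again. Lemmas \ref{basic} and \ref{pr} did not use atomlessness. The proof of Lemma \ref{nonborda} applies with single voters as blocks, provided we have a list of length $n$ and sum $-1$ for which $g\ge0$. Expanding \eqref{eq:margin} gives
\begin{equation}\label{eq:expanded}
g=b+h,\qquad b=2\alpha_2+\alpha_1-\alpha_{-1}-2\alpha_{-2},\qquad h=\alpha_1\alpha_2-\alpha_{-1}\alpha_{-2}.
\end{equation}
The following lists have sum $-1$, so $b=-1/n$, and they cover every $n\ge14$.
\[
\begin{array}{l|ccc|l}
\text{length} & \text{number of $2$s} & \text{number of $1$s} & \text{number of $-2$s} & n^2g\\ \hline
n=2m+8,\ m\ge3 & m & 5 & m+3 & 5m-n=3m-8\\
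n=2m+5,\ m\ge5 & m & 3 & m+2 & 3m-n=m-5
\end{array}
\]
In both rows $g\ge0$.
\end{proof}

\begin{rem}\label{comparison}
The margin of the rule constructed in \cite{gendler} is
\[
(2+\alpha_1+\alpha_{-2})(\alpha_1-2\alpha_{-2})+(2+\alpha_2+\alpha_{-1})(2\alpha_2-\alpha_{-1}).
\]
Since the $\alpha_m$ sum to $1$, this equals $3(b-h)$ in the notation of \eqref{eq:expanded}. So the term $h$ is implicit in Gendler's construction, and the two rules perturb the Borda margin $b$ in opposite directions. Our contribution is the product form \eqref{eq:score} and the short verification above.
\end{rem}

\end{document}
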